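\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vrad}{vrad}
\DeclareMathOperator{\relint}{relint}

\title{Face Numbers and the Roundness of Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P\subset\R^n$ be an $n$-dimensional polytope with $f_j$ faces of dimension $j$ and mean width $M^*(P)$. Let $\Phi$ be the least concave majorant of $j\mapsto\log f_j$, and put $a=\min\{n,\log f_0\}$, $b=\min\{n,\log f_{n-1}\}$. We prove:
\begin{enumerate}
\item Urysohn's inequality improves to
\[ \Big(\frac{|P|}{|B_2^n|}\Big)^{1/n}\le C M^*(P)\exp\Big(-\frac12\sum_{0\le j\le (n-1)/2}\frac1{\Phi(j)}\Big). \]
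\item If $rB_2^n\subset P\subset RB_2^n$, then
\[ \frac Rr\ge c\,\frac{n}{\sqrt{ab}}\exp\Big(\frac12\sum_{j=0}^{n-1}\frac1{\Phi(j)}\Big). \]
\item For every $P$, this lower bound is attained, up to an absolute factor, by an explicit polytope with at most $f_j^{\,C}$ faces of each dimension $j$.
\end{enumerate}
The second bound strengthens the Figiel--Lindenstrauss--Milman inequality, and the third statement shows that it is the only obstruction to roundness that face numbers impose, up to absolute constants. We also find the order of the least $R/r$ for polytopes with at most $V$ vertices and $F$ facets, for all $V,F\ge Cn$.
\end{abstract}

\section{Introduction}

Let $P\subset\R^n$, $n\ge2$, be a polytope with nonempty interior. For $-1\le j\le n$ we write $f_j(P)$ for the number of its $j$-dimensional faces, so that $f_{-1}=f_n=1$. If the origin is interior to $P$, we let $r(P)$ and $R(P)$ be the largest and smallest radii with $rB_2^n\subset P\subset RB_2^n$. The polar body satisfies $f_j(P^\circ)=f_{n-1-j}(P)$. The mean width is $M^*(P)=\int_{S^{n-1}}h_P\,d\sigma$, where $h_P$ is the support function and $\sigma$ is the uniform probability measure.

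A round polytope needs many faces. Milo \cite{Milo} studies this principle for vertices and for facets, measuring roundness by $R/r$ and by the Dvoretzky parameter $M^*/R$. Our aim is to find out what it says about all the face numbers together. The classical statement is due to Figiel, Lindenstrauss and Milman \cite{FLM}. Put
\[ a(P):=\min\{n,\log f_0(P)\}. \]

\begin{prop}\label{prop:FLM}
If the origin is interior to $P$, then
\[ \frac{R(P)}{r(P)}\ge\frac{n}{4\sqrt{a(P)a(P^\circ)}}. \]
\end{prop}

The argument is short. For a standard Gaussian vector $g$ we have $\E h_P(g)\le R\sqrt{2\log f_0}$ and $\E|g|\ge\sqrt{n/2}$. Since also $M^*\le R$,
\begin{equation}\label{eq:Mstar}
M^*(P)\le 2R(P)\sqrt{a(P)/n}.
\end{equation}
One multiplies this by the same bound for $P^\circ$ and uses $M^*(P)M^*(P^\circ)\ge1$.

The tightness of Proposition~\ref{prop:FLM} was investigated in \cite{MiloFLM}, and in \cite{MiloHanner}, which comes close to saturating it for one family of parameters. It is not tight for the simplest polytopes: it gives $n/\log n$ for the simplex and $\sqrt{n/\log n}$ for the cube, where the true values are $n$ and $\sqrt n$. Refinements for polytopes with few vertices or facets follow from \cite{BF,CP,Gluskin}; see also \cite{Barvinok}. Intermediate faces have been treated one dimension at a time, for example in \cite{HSW}. This leads to the following question.

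\begin{question}\label{q:main}
Given upper bounds on $f_0,f_1,\ldots,f_{n-1}$, how small can $R/r$ be?
\end{question}

Let $\Phi_P$ be the least concave function on $[-1,n]$ with $\Phi_P(j)\ge\log f_j(P)$ at every integer $j$. Define
\[ S(P):=\sum_{0\le j\le (n-1)/2}\frac1{\Phi_P(j)},\qquad
\D(P):=\frac{n}{\sqrt{a(P)a(P^\circ)}}\;e^{(S(P)+S(P^\circ))/2}. \]
Here $S(P)+S(P^\circ)$ is the sum of $1/\Phi_P(j)$ over $0\le j\le n-1$, with the middle term counted twice when $n$ is odd. The number $\D(P)$ depends only on the face numbers, and it can only increase when they decrease.

Our answer to Question~\ref{q:main} is $\D(P)$. Every polytope has $R/r\ge c\,\D(P)$ (Theorem~\ref{thm:two}). Conversely, for every $P$ there is a polytope $Q$ with $f_j(Q)\le f_j(P)^C$ for all $j$ and $R(Q)/r(Q)\le C\,\D(P)$ (Theorem~\ref{thm:converse}). The same construction settles the tightness problem for Proposition~\ref{prop:FLM} (Theorem~\ref{thm:VF}). All these statements hold up to absolute constants, so they do not concern the regime $M^*/R\to1$, which is the subject of the conjectures in \cite{Milo}.

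We first record some properties of $\Phi_P$. In particular, passing to the concave majorant costs only a constant factor.

\begin{prop}\label{prop:Phi}
Write $\Phi=\Phi_P$ and $f_j=f_j(P)$, and let $0\le j\le n-1$ be an integer.
\begin{enumerate}
\item[(a)] If $0\le x\le y\le n/2$, then $\frac12\Phi(x)\le\Phi(y)\le\frac{y+1}{x+1}\Phi(x)$.
\item[(b)] $\Phi(j)\ge(j+1)\log\frac{n+1}{j+1}$, and $\Phi(x)\ge\frac14(x+1)\log\frac{n+1}{x+1}$ for real $0\le x\le n/2$.
\item[(c)] $\Phi(0)=\log f_0$ and $\log f_j\le\Phi(j)\le8\log f_j$.
\item[(d)] If $f_0\le V$, then $e^{S(P)}\ge\log(eV)/\log(2eV/n)$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\Phi$ is concave and nonnegative, $\Phi(x)/(x+1)$ is nonincreasing and $\Phi(x)/(n-x)$ is nondecreasing. This gives (a). The standard bound $f_j\ge\binom{n+1}{j+1}$ gives the first part of (b), and the second follows from (a) applied to $\lfloor x\rfloor$ and $x$.

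An $i$-face is determined by $i+1$ of its vertices, so $f_i\le\binom{f_0}{i+1}\le f_0^{\,i+1}$. Hence $\Phi(0)=\log f_0$, and $\Phi(x)\le(x+1)\log\frac{eV}{x+1}$ whenever $f_0\le V$. Comparing the sum $S(P)$ with $\int_1^{n/2}\frac{dx}{x\log(eV/x)}$ gives (d).

For (c) we use a theorem of Dobbins \cite{Dobbins}: for positive integers $k$ and $j$, every point of a $kj$-dimensional polytope is the average of $k$ points of its $j$-skeleton. Taking a product with a cube extends this to polytopes of dimension at most $kj$. Let $1\le j\le i$, and apply the theorem with $k=\lceil i/j\rceil$ to a relative interior point of an $i$-face $G$. Then $G$ is the smallest face containing some $k$ faces of dimension $j$, so $f_i\le f_j^{\,k}$. Together with the case $j=0$ above and with polarity, this shows that
\[ \log f_i\le4\,\frac{i+1}{j+1}\log f_j\quad(i\ge j),\qquad
\log f_i\le4\,\frac{n-i}{n-j}\log f_j\quad(i\le j). \]
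The sum of the two right-hand sides is an affine function of $i$ that majorizes $\log f_i$. At $i=j$ it equals $8\log f_j$.
\end{proof}

The letters $c,C,c_0,C_0$ stand for positive absolute constants, whose values may change from line to line.

\section{The one-sided case}

Write $\vrad(P)=(|P|/|B_2^n|)^{1/n}$. Urysohn's inequality says that $\vrad(P)\le M^*(P)$. This section shows that a shortage of faces in the lower half of the dimensions forces a gap between the two sides.

\begin{thm}\label{thm:one}
Every $n$-dimensional polytope $P$ satisfies
\[ \vrad(P)\le C\,M^*(P)\,e^{-S(P)/2}. \]
In particular, if $P\subset B_2^n$, then
\begin{equation}\label{eq:volume}
\vrad(P)\le C\sqrt{a(P)/n}\;e^{-S(P)/2}.
\end{equation}
\end{thm}

By Proposition~\ref{prop:Phi}(d), inequality \eqref{eq:volume} contains the bound $\vrad(P)\le C\sqrt{\log(2eV/n)/n}$ for polytopes with $V$ vertices, due to B\'ar\'any--F\"uredi, Carl--Pajor and Gluskin \cite{BF,CP,Gluskin}. For the regular simplex and the cross-polytope, Proposition~\ref{prop:Phi}(b) and (d) give $S=\log\log n+O(1)$, while $M^*/\vrad$ is of order $\sqrt{\log n}$. So the constant $\frac12$ in the exponent cannot be increased.

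The proof starts from the method of \cite[Lemma~2.2]{Milo}: project a random point onto the polytope, and find the dimension of the face that is hit by integration by parts. The Gaussian form of this identity is familiar in statistics \cite{MW}, as is the connection between such projections and local mean widths \cite{Chatterjee}. The new step is to follow the projection onto $tP$ as $t$ grows, which yields a differential inequality involving all the face numbers.

Assume that the origin is interior to $P$, and let $g$ be a standard Gaussian vector. For $t>0$, let $p_t$ be the point of $tP$ nearest to $g$, and let $q_t=g-p_t$; put $q_0=g$. Let $F_t$ be the face of $P$, possibly $P$ itself, with $p_t\in\relint(tF_t)$. For a nonempty face $F$, let $u_F$ be the point of its affine hull nearest to the origin. Define $w:=\E h_P(g)$ and
\[ s(t):=\tfrac12\E\big(|g|^2-|q_t|^2\big)=\E\max_{x\in tP}\big(\langle g,x\rangle-\tfrac12|x|^2\big),\qquad m(t):=\E h_P(q_t). \]

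\begin{lem}\label{lem:path}
The function $m$ is positive and Lipschitz, with $m(0)=w$. Moreover,
\[ s'(t)=m(t),\qquad m(t)\le\E\langle g,u_{F_t}\rangle,\qquad \E\dim F_t=2s(t)-t\,m(t), \]
and $m'(t)=-\E|u_{F_t}|^2$ for almost every $t$.
\end{lem}

\begin{proof}
Suppose that $F_t=F$, and let $\Pi_F$ be the orthogonal projection onto the linear space parallel to $F$. Then
\[ p_t=\Pi_Fg+tu_F,\qquad q_t=(I-\Pi_F)g-tu_F. \]
The vector $q_t$ lies in the normal cone of $F$, so
\begin{equation}\label{eq:h}
h_P(q_t)=\langle q_t,p_t\rangle/t=\langle q_t,u_F\rangle=\langle g,u_F\rangle-t|u_F|^2.
\end{equation}
This gives the upper bound on $m(t)$. Positivity holds because $q_t\ne0$ with positive probability.

Fix $g$. The path $t\mapsto q_t$ is continuous. The set of $t$ with $F_t=F$ is an interval, being defined by the two conditions that $\Pi_Fg/t\in\relint(F-u_F)$ and that $(I-\Pi_F)g-tu_F$ lies in the normal cone of $F$. On this interval $\dot q_t=-u_F$. Hence, apart from finitely many $t$,
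\[ \frac{d}{dt}\,\tfrac12|q_t|^2=-h_P(q_t),\qquad\frac{d}{dt}\,h_P(q_t)=-|u_{F_t}|^2. \]
Integrating in $t$ and taking expectations gives the formulas for $s'$ and $m'$.

Now fix $t$. The map $g\mapsto p_t$ is Lipschitz, with derivative $\Pi_{F_t}$ almost everywhere. Gaussian integration by parts gives $\E\dim F_t=\E\langle g,p_t\rangle$. Finally,
\[ \langle g,p_t\rangle=|g|^2-|q_t|^2-\langle q_t,p_t\rangle, \]
and $\langle q_t,p_t\rangle=t\,h_P(q_t)$ by \eqref{eq:h}.
\end{proof}

The face numbers enter through the entropy of $F_t$. Put
\[ \Psi(x):=\Phi_P(x)+1+\log(1+x),\qquad 0\le x\le n. \]
This function is positive and concave, so $\Psi(x)/x$ is nonincreasing. The first step of the next proof is a standard bound on selection bias; compare \cite{RZ}.

\begin{lem}\label{lem:entropy}
With $d(t):=\E\dim F_t$, we have $m(t)^2\le-2\Psi(d(t))\,m'(t)$ for almost every $t$.
\end{lem}

\begin{proof}
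Let $A$ be an event of probability $\pi>0$, and let $\theta$ be a unit vector. Jensen's inequality gives
\[ \exp\big(\lambda\,\E[\langle g,\theta\rangle\mid A]\big)\le e^{\lambda^2/2}/\pi\qquad(\lambda>0), \]
and therefore $|\E[g\mid A]|^2\le2\log(1/\pi)$. Apply this to the events $\{F_t=F\}$. By Cauchy--Schwarz and Lemma~\ref{lem:path},
\[ m(t)^2\le\big(\E\langle g,u_{F_t}\rangle\big)^2\le2H(F_t)\,\E|u_{F_t}|^2=-2H(F_t)\,m'(t), \]
where $H$ is the Shannon entropy.

A random nonnegative integer with mean $d$ has entropy at most $1+\log(1+d)$. Conditioning on $\dim F_t$ and using the concavity of $\Phi_P$, we get
\[ H(F_t)\le H(\dim F_t)+\E\log f_{\dim F_t}\le\Psi(d(t)).\qedhere \]
\end{proof}

Here is how these lemmas will be used. The quantity $s(t)$ is comparable to the dimension of the face that is hit. Each time it increases by one, $m$ must lose a fraction of about $1/(2\Psi(s))$ of its value. By the time $s$ is proportional to $n$, the accumulated loss is $e^{-S(P)/2}$, and at that stage $m$ controls the volume. The next lemma carries out the first part of this plan without losing the constant $\frac12$.

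The function $s$ is concave and increases from $0$ to $n/2$. Let $\tau:[0,n/2)\to[0,\infty)$ be its inverse, and put
\[ \kappa(x):=\frac{x}{2\Psi(x)},\qquad I(x):=\int_0^x\kappa(y)\frac{dy}{y},\qquad x_0:=\frac n{100}. \]

\begin{lem}\label{lem:ode}
Let $n\ge200$ and $0<x\le x_0$. Then $\kappa(x)\le\frac12$ and
\[ \tau(x)\ge\frac{x}{5w}\,e^{I(x)}. \]
\end{lem}

\begin{proof}
On $[0,x_0]$ we have $\log\frac{n+1}{x+1}\ge4$. Proposition~\ref{prop:Phi}(b) therefore gives $\kappa\le\frac12$ and
\begin{equation}\label{eq:kappa}
\int_0^{x_0}\kappa(y)^2\frac{dy}y\le\int_0^{x_0}\frac{4\,dy}{(y+1)\log^2\frac{n+1}{y+1}}\le1.
\end{equation}

Concavity gives $tm\le s$, so $1\le d/s=2-tm/s\le s/(tm)$. Hence $\Psi(d)\le\Psi(s)\,s/(tm)$. At $x=s(t)$ we have $\tau'=1/m$ and $\tau''=-m'/m^3$. Lemma~\ref{lem:entropy} thus becomes the linear inequality
\[ \tau''(x)\ge\frac{\tau(x)}{2x\Psi(x)}\qquad\text{almost everywhere}. \]

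Let $\eta(x)=x\tau'(x)/\tau(x)-1$. It is nonnegative because $\tau$ is convex and $\tau(0)=0$, and it is locally Lipschitz. Almost everywhere,
\[ x\eta'=x^2\tau''/\tau-\eta-\eta^2\ge\kappa-\eta-\eta^2. \]
We claim that $\zeta=\min\{\eta,\kappa\}$ satisfies $x\zeta'\ge\kappa-\kappa^2-\eta$ almost everywhere. Where $\eta<\kappa$, this follows from the last display. Where $\eta\ge\kappa$, the right side is nonpositive, while $\zeta'=\kappa'\ge0$ almost everywhere.

Divide by $x$ and integrate. Since $0\le\zeta\le\frac12$, inequality \eqref{eq:kappa} gives
\[ \int_0^x\eta(y)\frac{dy}y\ge I(x)-\frac32. \]
The left side equals $\log(w\tau(x)/x)$, because $\tau(y)/y\to1/w$ as $y\to0$. As $e^{3/2}<5$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
For $n<200$ the sum $S(P)$ is bounded, and Urysohn's inequality suffices. Assume $n\ge200$. Put $\lambda=we^{-I(x_0)}$ and, for $i\ge0$,
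\[ x_i=2^{-i}x_0,\qquad t_i=\frac{x_0}{5\lambda}\,2^{-3i/2},\qquad\rho_i=\frac{\sqrt{x_i}}{t_i}=2^i\,\frac{5\lambda}{\sqrt{x_0}}. \]
Since $\kappa\le\frac12$, we have $I(x_i)\ge I(x_0)-\frac i2\log2$. Lemma~\ref{lem:ode} then gives $\tau(x_i)\ge t_i$, that is, $s(t_i)\le x_i$.

Neither $w$ nor the face numbers change under translation, so the last bound holds for $P-z$ whenever $z$ is interior to $P$. Let $T=(P-z)\cap2\rho_iB_2^n$. The definition of $s$ gives
\[ t_i\,\E\max_{y\in T}\langle g,y\rangle\le x_i+2t_i^2\rho_i^2=3x_i,
\qquad\text{so}\qquad\E\max_{y\in T}\langle g,y\rangle\le3\rho_i\sqrt{x_i}. \]
Sudakov's inequality \cite{AGM} says that if $T$ contains $N$ points at mutual distances greater than $\rho$, then $\rho\sqrt{\log N}\le C\,\E\max_{y\in T}\langle g,y\rangle$. Take a maximal such set of interior points, with $\rho=\rho_i$. It follows that the part of the interior of $P$ within distance $2\rho_i=\rho_{i+1}$ of $z$ is covered by at most $e^{Cx_i}$ balls of radius $\rho_i$, centered at interior points.

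Start from an $i$ for which $\rho_{i+1}$ exceeds the diameter of $P$, and apply this repeatedly down to $i=0$. The interior of $P$ is then covered by at most $\exp(C\sum_ix_i)\le e^{Cn}$ balls of radius $\rho_0$. Since $w\le\sqrt n\,M^*(P)$,
\[ \vrad(P)\le C\rho_0\le C\,M^*(P)\,e^{-I(x_0)}. \]

It remains to show that $2I(x_0)=\int_0^{x_0}dx/\Psi(x)\ge S(P)-C$. Write $\Phi=\Phi_P$. By Proposition~\ref{prop:Phi}(b), $\Phi(x)\ge c(x+1)$ on $[0,n/2]$. So replacing $\Psi$ by $\Phi$ changes the integral by at most
\[ C\int_0^\infty\frac{1+\log(1+x)}{(1+x)^2}\,dx\le C. \]
For an integer $j\le x_0-1$, Proposition~\ref{prop:Phi}(a) gives
\[ \int_j^{j+1}\frac{dx}{\Phi(x)}\ge\frac{j+1}{j+2}\cdot\frac1{\Phi(j)}\ge\frac1{\Phi(j)}-\frac C{(j+1)^2}. \]
The remaining terms of $S(P)$ are at most $C/n$ each. This proves the first assertion, and \eqref{eq:volume} follows from \eqref{eq:Mstar}.
\end{proof}

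\section{The two-sided case}

Applying Theorem~\ref{thm:one} to a polytope and to its polar brings in both halves of the $f$-vector. It improves the step $M^*(P)M^*(P^\circ)\ge1$ in the proof of Proposition~\ref{prop:FLM}.

\begin{thm}\label{thm:two}
If the origin is interior to $P$, then
\[ M^*(P)M^*(P^\circ)\ge c\,e^{(S(P)+S(P^\circ))/2}\qquad\text{and}\qquad\frac{R(P)}{r(P)}\ge c\,\D(P). \]
If $P$ is centrally symmetric, then
\[ \log f_0(P)\cdot\log f_{n-1}(P)\ge c\,n\,e^{S(P)+S(P^\circ)}. \]
\end{thm}

\begin{proof}
The Bourgain--Milman inequality \cite{BM} (see also \cite{AGM}) states that $\vrad(K)\vrad(K^\circ)\ge c$ for every convex body $K$ with the origin in its interior. Together with Theorem~\ref{thm:one}, it gives the first bound. The second follows from \eqref{eq:Mstar} for $P$ and $P^\circ$, since $R(P^\circ)=1/r(P)$. By John's theorem, a centrally symmetric polytope has an affine image with $R/r\le\sqrt n$, which gives the third.
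\end{proof}

The bound $c\,\D(P)$ is of order $n$ for the simplex, and of order $\sqrt n$ for the cube and the cross-polytope. It is therefore sharp in all three cases.

The intermediate faces cannot be left out of the answer. Fix $K\ge1$, and suppose that $f_j(P)\le\binom{n+1}{j+1}^K$ for every $j$. Then $S(P)$ and $S(P^\circ)$ are at least $K^{-1}\log\log n-C$, so
\[ \frac{R(P)}{r(P)}\ge\frac cK\cdot\frac{n}{\log n}\,(\log n)^{1/K}. \]
On the other hand, Theorem~\ref{thm:VF} below provides polytopes with at most $n^2$ vertices and $n^2$ facets for which $R/r\le Cn/\log n$.

\section{Tightness of the bounds}

\subsection{Tightness of Theorems~\ref{thm:one} and~\ref{thm:two}}

\begin{thm}\label{thm:converse}
For every $n$-dimensional polytope $P$ there is an $n$-dimensional polytope $Q$ such that
\[ f_j(Q)\le f_j(P)^C\quad(0\le j\le n-1)\qquad\text{and}\qquad\frac{R(Q)}{r(Q)}\le C\,\D(P). \]
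There is also a centrally symmetric polytope $Q'\subset B_2^n$ with $f_j(Q')\le f_j(P)^C$ for $0\le j\le(n-1)/2$ and
\[ r(Q')\ge c\sqrt{a(P)/n}\;e^{-S(P)/2}. \]
\end{thm}

The second statement shows that \eqref{eq:volume} is attained even by the inradius.

The polytopes are built by repeatedly combining two polytopes of about equal dimension. Products and direct sums were used for this purpose in \cite{FLM,MiloFLM,MiloHanner}. We need two further operations. One is the join. The other is a polygonal version of the $\ell_2$-sum, an idea taken from the approximation of the ball by Ben-Tal and Nemirovski \cite{BTN}.

Let $Q_i\subset\R^{d_i}$, $i=1,2$, be polytopes with $d_i\ge1$ and $B_2^{d_i}\subset Q_i\subset DB_2^{d_i}$. Their \emph{product} is $Q_1\times Q_2$, and their \emph{sum} is $\conv(Q_1\times\{0\},\{0\}\times Q_2)$. Their \emph{join} is
\[ \conv\big(Q_1\times\{0\}\times\{h\},\ \{0\}\times Q_2\times\{-h\}\big),\qquad h=\sqrt{D/2}. \]
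Let $K_k$ be the regular $4k$-gon inscribed in the unit circle with a vertex at $(1,0)$. The \emph{$k$-rounding} of $Q_1$ and $Q_2$ is the polytope
\[ \{(\alpha x_1,\beta x_2):\ (\alpha,\beta)\in K_k,\ \alpha,\beta\ge0,\ x_i\in Q_i\}. \]
The join has dimension $d_1+d_2+1$. The other three operations give dimension $d_1+d_2$ and preserve central symmetry.

To count faces, fix $0\le t\le1$ and put
\[ Z(Q)=\sum_{j=0}^{\dim Q}f_j(Q)\,t^j,\qquad Z^\circ(Q)=Z(Q^\circ). \]
Both numbers are at least $2$. We abbreviate $Z_i=Z(Q_i)$ and $Z_i^\circ=Z^\circ(Q_i)$.

\begin{lem}\label{lem:ops}
The four operations satisfy the following upper bounds.
\[
\begin{array}{l|c|c|c}
&R/r&Z&Z^\circ\\\hline
\text{join}&2D+1&Z_1+Z_2+tZ_1Z_2&Z_1^\circ+Z_2^\circ+tZ_1^\circ Z_2^\circ\\
\text{sum}&\sqrt2\,D&Z_1+Z_2+tZ_1Z_2&Z_1^\circ Z_2^\circ\\
\text{product}&\sqrt2\,D&Z_1Z_2&Z_1^\circ+Z_2^\circ+tZ_1^\circ Z_2^\circ\\
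k\text{-rounding}&D/\cos\frac\pi{4k}&2kZ_1Z_2&2kZ_1^\circ Z_2^\circ
\end{array}
\]
\end{lem}

\begin{proof}
The bounds on $R/r$ for sums and products are immediate. The bound for roundings holds because $K_k$ has inradius $\cos\frac\pi{4k}$. The join has $R^2\le D^2+h^2$, and it contains every $(x_1,x_2,z)$ with $2|x_i|+|z|/h\le1$ for $i=1,2$. Hence
\[ (R/r)^2\le(D^2+h^2)(4+h^{-2})=(2D+1)^2. \]

The faces of the join are the joins of two faces, possibly empty, so $1+tZ=(1+tZ_1)(1+tZ_2)$. The polar of a join is combinatorially the join of the polars. The faces of the sum, other than the sum itself, are the joins of faces $F_i\ne Q_i$, possibly empty. The sum itself contributes $t^{d_1+d_2}\le t^{d_1}$, which is absorbed by the unused face $Q_1$. The nonempty faces of the product are the products of nonempty faces, and sums and products are polar to each other. This proves the first three rows.

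To maximize a linear functional $(y_1,y_2)$ over the rounding, one maximizes $\alpha h_{Q_1}(y_1)+\beta h_{Q_2}(y_2)$ over $K_k$. So every nonempty proper face has one of the forms
\[ F_1\times\{0\},\qquad\{0\}\times F_2,\qquad\{(\alpha x_1,\beta x_2):(\alpha,\beta)\in E,\ x_i\in F_i\}. \]
Here $F_i$ is a nonempty proper face of $Q_i$, and $E$ is one of the $2k-1$ edges and vertices of $K_k$ that meet the open positive quadrant. A face of the third kind has dimension $\dim F_1+\dim F_2+\dim E$, with $\dim E\in\{0,1\}$. Counting by dimension gives
\[ Z\le Z_1+Z_2+(2k-1)Z_1Z_2\le2kZ_1Z_2. \]
Counting by codimension gives the same bound for $Z^\circ$.
\end{proof}

Let $L\ge0$ satisfy $2^{L+1}\le n<2^{L+2}$, and let $U,U^\circ\subset\{1,\ldots,L\}$. At each level $\ell=0,\ldots,L$ we construct one polytope of every dimension $d$ with $2^{\ell+1}-1\le d\le2^{\ell+2}$. At level $0$ we take the cubes $[-1,1]^d$. At level $\ell\ge1$ we combine two polytopes of level $\ell-1$, rescaled to have inradius $1$, by
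\begin{itemize}
\item a rounding if $\ell\in U\cap U^\circ$, with $k=2^i$ at the $i$-th such level;
\item a product if $\ell\in U\setminus U^\circ$;
\item a sum if $\ell\in U^\circ\setminus U$;
\item a join otherwise.
\end{itemize}
This is possible because, for $d$ in the range of level $\ell$, both $d$ and $d-1$ are sums of two dimensions from level $\ell-1$. We call the $n$-dimensional polytope of level $L$ the \emph{tower} of $(U,U^\circ)$.

Put $u_\ell=|U\cap[1,\ell]|$, and define
\[ Y_0=5,\qquad Y_\ell=\begin{cases}2Y_{\ell-1}+u_\ell+1,&\ell\in U,\\ Y_{\ell-1}+2,&\ell\notin U.\end{cases} \]

\begin{lem}\label{lem:tower}
The tower $Q$ satisfies
\[ R(Q)/r(Q)\le C\,n\,2^{-(|U|+|U^\circ|)/2}. \]
For $0\le\ell\le L$, every polytope of level $\ell$ has at most $e^{Y_\ell}$ vertices, and
\[ \log f_j(Q)\le(2^{L-\ell+1}+j)\,Y_\ell\qquad\text{for all }j\ge0. \]
The same bounds hold for the polars, with $U^\circ$ in place of $U$.
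\end{lem}

\begin{proof}
We start from $D=2$ and use Lemma~\ref{lem:ops}. A sum or a product multiplies $D$ by $\sqrt2$. The $i$-th rounding multiplies it by $1/\cos(2^{-i-2}\pi)$. The $i$-th join multiplies it by at most $2(1+2^{-i-1})$, because $D\ge2^i$ at that point. The two infinite products of correction factors converge, which gives the first bound.

Fix $\ell$ and take $t=e^{-Y_\ell}$. Let $z_i$ be the largest value of $Z$ at level $i$, so that $z_0\le81\le e^5$. We show by induction that $z_i\le e^{Y_i}$ for $i\le\ell$. If $i\in U$, then $z_i\le2^{u_i+1}z_{i-1}^2\le e^{Y_i}$. If $i\notin U$, then $tz_{i-1}\le1$, and so
\[ z_i\le2z_{i-1}+tz_{i-1}^2\le3z_{i-1}\le e^{Y_i}. \]
Since $f_0\le Z$, this proves the bound on vertices.

At every level we have $\log z_i\le2\log z_{i-1}+i+1$. Iterating this from level $\ell$, and using $Y_\ell\ge\ell+5$, we get
\[ \log z_L\le2^{L-\ell}(Y_\ell+\ell+3)\le2^{L-\ell+1}Y_\ell. \]
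It remains to note that $f_j(Q)\le t^{-j}z_L$. The argument for $Z^\circ$ is identical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Write $\Phi=\Phi_P$. For $0\le\ell\le L$, put
\[ j_\ell=2^{L-\ell}-1,\qquad y_\ell=2^{\ell-L}\min\{\Phi(j_\ell),n\}. \]
By Proposition~\ref{prop:Phi}, the sequence $y_\ell$ is nondecreasing and $y_\ell\ge(\ell+1)/2$. We choose $U$ greedily, so that $Y_\ell$ follows $y_\ell$:
\[ \ell\in U\quad\Longleftrightarrow\quad Y_{\ell-1}\le5y_\ell. \]

We first bound the face numbers. Let $i$ be the largest element of $U\cup\{0\}$ with $i\le\ell$. Then $Y_i\le10y_i+i+1\le12y_i$, and therefore
\[ Y_\ell=Y_i+2(\ell-i)\le16y_\ell. \]
Given $0\le j\le(n-1)/2$, choose $\ell\in\{0,\ldots,L\}$ with $2^{L-\ell}\le j+1\le2^{L-\ell+1}$. For any choice of $U^\circ$, Lemma~\ref{lem:tower} and Proposition~\ref{prop:Phi}(a),(c) show that the tower $Q$ satisfies
\begin{equation}\label{eq:faces}
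\log f_j(Q)\le2^{L-\ell+2}Y_\ell\le64\,\Phi(j_\ell)\le128\,\Phi(j)\le1024\log f_j(P).
\end{equation}

Next we show that $U$ is large. If $U=\{1,\ldots,L\}$, then $Y_L\ge5\cdot2^L\ge n$. Otherwise, let $i\ge1$ be the last level outside $U$. Then
\[ Y_L\ge2^{L-i}Y_i\ge5\min\{\Phi(j_i),n\}\ge\min\{\Phi(0),n\}. \]
In both cases $Y_L\ge a(P)$.

On the other hand, for $\ell\in U$ we have $2Y_{\ell-1}\ge5\cdot2^{u_\ell}$, while for $\ell\notin U$ we have $Y_{\ell-1}>5y_\ell$. Multiplying the ratios $Y_\ell/Y_{\ell-1}$ gives
\[ Y_L\le5\cdot2^{|U|}\prod_{u\ge1}\Big(1+\frac{u+1}{5\cdot2^u}\Big)\prod_{\ell=1}^L\Big(1+\frac2{5y_\ell}\Big)
\le10\cdot2^{|U|}\exp\Big(\frac25\sum_{\ell=1}^L\frac1{y_\ell}\Big). \]
For $\ell\ge1$, each of the $2^{L-\ell}$ integers $j\in[j_\ell,2j_\ell]$ satisfies $\Phi(j)\le2\Phi(j_\ell)$. These intervals are disjoint and lie in $[0,(n-1)/2]$. Consequently
\[ \sum_{\ell=1}^L\frac1{y_\ell}\le\sum_{\ell=1}^L\Big(\frac{2^{L-\ell}}n+\frac{2^{L-\ell}}{\Phi(j_\ell)}\Big)\le1+2S(P), \]
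and we conclude that
\begin{equation}\label{eq:U}
2^{|U|}\ge c\,a(P)\,e^{-S(P)}.
\end{equation}

Choose $U^\circ$ by the same rule from $P^\circ$, and let $Q$ be the tower of $(U,U^\circ)$. Inequality \eqref{eq:faces} and its polar version cover all $j$. Lemma~\ref{lem:tower}, with \eqref{eq:U} and its polar version, gives $R(Q)/r(Q)\le C\,\D(P)$.

For $Q'$, take $U^\circ=\{1,\ldots,L\}$ instead, and rescale the tower to have outradius $1$. No joins occur, so $Q'$ is centrally symmetric. Inequality \eqref{eq:faces} still holds, and
\[ 1/r(Q')\le C\sqrt n\;2^{-|U|/2}\le C\sqrt{n/a(P)}\;e^{S(P)/2}.\qedhere \]
\end{proof}

\subsection{Tightness of Proposition~\ref{prop:FLM}}

When only vertices and facets are counted, the construction can meet the prescribed numbers without raising them to a power.

\begin{thm}\label{thm:VF}
Let $V,F\ge C_0n$, and put
\[ A=\min\{n,\log(eV/n)\},\qquad B=\min\{n,\log(eF/n)\}. \]
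Among $n$-dimensional polytopes with at most $V$ vertices and at most $F$ facets, the infimum of $R/r$ lies between $cn/\sqrt{AB}$ and $Cn/\sqrt{AB}$. If $AB\ge C_0n$, the same holds among centrally symmetric polytopes. If $AB\le c_0n$, there is no centrally symmetric polytope with so few vertices and facets.
\end{thm}

The lower bound can also be deduced from \cite{BF,CP,Gluskin} and \cite{BM}. The new part is the construction. For instance, for any $\alpha,\beta\in(0,1]$ it gives polytopes for which $\log f_0$, $\log f_{n-1}$ and $(R/r)^2$ are of order $n^\alpha$, $n^\beta$ and $n^{2-\alpha-\beta}$, respectively.

\begin{proof}
Proposition~\ref{prop:Phi}(d) gives $a(P)e^{-S(P)}\le2A$ and $a(P^\circ)e^{-S(P^\circ)}\le2B$. So the lower bound follows from Theorem~\ref{thm:two}, and the last assertion follows from it by John's theorem.

For the upper bound take $C_0=e^{23}$. If $n<24$, the cube will do. Otherwise $A,B\ge24$, and by polarity we may assume $A\le B$. Put
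\[ p=\lfloor\log_2(A/24)\rfloor,\qquad q=\lfloor\log_2(B/24)\rfloor,\qquad\rho=\max\{0,p+q-L\}, \]
so that $0\le\rho\le p\le q\le L$. Build a tower from the following steps, in this order:
\begin{itemize}
\item $\rho$ roundings;
\item $p-\rho$ pairs, each a product followed by a sum;
\item $q-p$ sums;
\item joins at the remaining $L-(p+q-\rho)\ge0$ levels.
\end{itemize}
Then $|U|=p$ and $|U^\circ|=q$, so Lemma~\ref{lem:tower} gives $R/r\le Cn/\sqrt{AB}$.

Let $\ell$ be the largest element of $U\cup\{0\}$. Up to level $\ell$, no two consecutive levels lie outside $U$, so the levels outside $U$ have distinct values of $u_i$. Solving the recursion for $Y_\ell$, we find
\[ Y_\ell\le2^p\Big(5+\sum_{u\ge1}(u+1)2^{-u}+2\sum_{u\ge0}2^{-u}\Big)=12\cdot2^p\le A/2. \]
Each later step is a sum or a join, and at most doubles the number of vertices. Hence
\[ f_0\le2^Le^{A/2}\le ne^{A-1}\le V. \]
The same argument with $U^\circ$ gives $f_{n-1}\le F$. Finally, if $AB\ge C_0n$, then $2^{p+q}\ge AB/48^2>2^L$. In that case there are no joins, and the tower is centrally symmetric.
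\end{proof}

\textbf{Remark.} The polytope $Q$ of Theorem~\ref{thm:converse} may involve joins even when $P$ is centrally symmetric. We have not determined whether $Q$ can then be chosen centrally symmetric, so Question~\ref{q:main} for the full $f$-vector remains open within that class. A first problem is to decide whether every centrally symmetric polytope satisfies
\[ \log f_j\cdot\log f_{n-1-j}\ge c\,n(j+1)\qquad(0\le j\le n/2). \]
The case $j=0$ is the inequality of \cite{FLM}.

\end{document}
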